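\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title[C*-nuclear graph operator systems]{A short proof of the classification of C*-nuclear graph operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dor-On and Russell recently showed that the finite graphs with a C*-nuclear operator system are exactly the 2-chordal ones. We give a short proof of their theorem, in both its tensor product form and its matrix completion form. All of the forbidden subgraphs are excluded by one explicit construction, which comes from a paradoxical decomposition of $\mathbb{Z}_2*\mathbb{Z}_3$. The proof needs neither the theory of the weak expectation property nor a preliminary study of graph operations.
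\end{abstract}

\maketitle

\section{Introduction}

A graph $G=(V,E)$ can serve as the pattern of a partially specified matrix $(a_{ij})_{(i,j)\in E}$, and one may ask when the remaining entries can be chosen to make the matrix positive definite. For chordal patterns, and only for those, it is always enough to inspect the fully specified principal submatrices. This is due to Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} for scalar entries, to Paulsen, Power and Smith \cite{PPS} for operator entries, and to Paulsen and Rodman \cite{PR} for entries in a C*-algebra.

For other patterns, the answer may depend on the algebra from which the missing entries are drawn. Say that $G$ has the \textit{relative completion property} if, for every C*-algebra $\cA\subseteq B(\cH)$, each $\cA$-valued partial matrix with pattern $G$ that has a positive definite completion over $B(\cH)$ also has one over $\cA$. This property is tied to the operator system $\cS_G=\operatorname{span}\{E_{ij}:(i,j)\in E\}$, which is called \textit{C*-nuclear} when $\cS_G\otimes_{\min}\cA=\cS_G\otimes_{\max}\cA$ for all unital C*-algebras $\cA$. Our purpose is to give a short proof of the following classification \cite[Theorems A and 6.4]{DR}.

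\begin{introtheorem}[Dor-On and Russell]\label{thm:main}
For a finite graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is 2-chordal: it has no induced subgraph isomorphic to
\[
K_{2,3},\quad K_{2,2,2},\quad 2K_1+P_4,\quad \overline{P_6},\quad \overline{C_6},\quad\text{or}\quad C_\ell\ \ (\ell\geq5).
\]
\item $\cS_G$ is C*-nuclear.
\item $G$ has the relative completion property.
\end{enumerate}
\end{introtheorem}

Kavruk, Paulsen, Todorov and Tomforde had proved (2) for chordal graphs \cite[Proposition 6.11]{KPTT}, and the equivalence of (2) and (3) is in Araiza, Kroell, Russell and Sinclair \cite[Theorem 3.10]{AKRS}. The proof in \cite{DR}, the only one we know of, starts from that equivalence and shows that five graph operations preserve C*-nuclearity. It then excludes the forbidden subgraphs in three different ways. For $K_{2,3}$ and $2K_1+P_4$, two separate constructions reduce the problem to Kavruk's description of the weak expectation property by Riesz interpolation \cite{KavrukWEP}, which rests on theorems of Kirchberg and Boca. For $K_{2,2,2}$, a retraction reduces it to Kavruk's noncommutative Namioka--Phelps theorem \cite{KavrukNP}. The other graphs are transformed into $2K_1+P_4$ by the graph operations.

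We replace all of this with one construction. Write $L(\Gamma)\subseteq B(\ell^2(\Gamma))$ for the von Neumann algebra of a group $\Gamma$.

\begin{introtheorem}\label{thm:witness}
Let $\Gamma=\mathbb{Z}_2*\mathbb{Z}_3$, and suppose that $G$ is not 2-chordal. Then for $m=5$ or $m=6$ there is a partial matrix with pattern $G$ and entries in $M_m(L(\Gamma))$ that has a positive definite completion over $B(\ell^2(\Gamma)^m)$, but none over $M_m(L(\Gamma))$.
\end{introtheorem}

The completion is written down explicitly. It comes from a projection on $\ell^2(\Gamma)$ whose average over $\mathbb{Z}_2$ is $\frac12$ and whose average over $\mathbb{Z}_3$ is at most $\frac13$. If there were a completion over $M_m(L(\Gamma))$, the trace would turn it into a scalar Gram matrix whose entries have negative sum.

For the implication from (1) to (2) we keep a key idea of \cite[Theorem 4.1]{DR}, where the 4-cycle is handled by averaging over the group generated by two reflections. We apply it directly to every 2-chordal graph without a clique cutset, so that joins, blowups and vertex deletions need no separate treatment. At a clique cutset we split a positive matrix into two, as is customary for sparse matrices (compare \cite{AHMR,KPTT}). Two other debts should be recorded. The connected sets in Lemma \ref{lem:sets} are adapted from the induced minor models in \cite[Section 6]{DR}. Playing a trace against non-amenability goes back at least to Schwartz \cite{Schwartz}, and Haagerup \cite{Haagerup} used it to obtain obstructions for maps on finite-dimensional domains.

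Beyond textbook operator algebra theory, we use only the description of $\otimes_{\max}$ by commuting maps from \cite{KPTT} and Dirac's theorem on chordal graphs. Section \ref{sec:prelim} fixes notation. Sections \ref{sec:completion}, \ref{sec:positive} and \ref{sec:negative} prove (2)$\Rightarrow$(3), (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1), respectively. The appendix proves the known structural fact about 2-chordal graphs that Section \ref{sec:positive} requires.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a graph on $n$ vertices, and $E\subseteq V\times V$ is a symmetric relation containing the diagonal. We write $P_\ell$ and $C_\ell$ for the path and the cycle on $\ell$ vertices, and a bar denotes the complement. The graphs $K_{2,3}$ and $K_{2,2,2}$ are complete multipartite. The graph $2K_1+P_4$ consists of $P_4$ and two further vertices, adjacent to all of $P_4$ but not to each other.

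Two sets $U,W\subseteq V$ \textit{touch} if $(i,j)\in E$ for some $i\in U$ and $j\in W$, and are \textit{apart} otherwise. In particular, sets that intersect touch. A set is \textit{connected} if it is nonempty and induces a connected subgraph. A \textit{clique cutset} is a clique $K$, possibly empty, such that $V=U\sqcup K\sqcup W$ with $U$ and $W$ nonempty and apart. The next statement is part of the structure theory of 2-chordal graphs, and is proved in Appendix \ref{app}.

\begin{theorem}[McCullough \cite{McCullough}; see {\cite[Theorem 15]{Laurent}}]\label{thm:structure}
Let $G$ be a 2-chordal graph with no clique cutset. Then there are pairwise disjoint, possibly empty, sets $A_1,A_2,B_1,B_2\subseteq V$ such that the nonadjacent pairs of $G$ are exactly the pairs between $A_1$ and $A_2$ and the pairs between $B_1$ and $B_2$.
\end{theorem}

An operator $y$ is \textit{positive} if $y\geq0$, and \textit{positive definite} if $y\geq\epsilon I$ for some $\epsilon>0$. A \textit{completion over $\cA$} of $a=(a_{ij})_{(i,j)\in E}$ is an element of $M_n(\cA)$ that agrees with $a$ on $E$. In the relative completion property we may assume $I_{\cH}\in\cA$, since the diagonal entries of a positive definite matrix are invertible. The property is also phrased in \cite{DR} with ``$a+\epsilon I$ for every $\epsilon>0$'' in place of $a$, in both hypothesis and conclusion. The two versions are equivalent, because a positive definite matrix remains so when a small multiple of $I$ is subtracted.

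Let $\cA$ be a unital C*-algebra. The matrix order of $\cS_G\otimes_{\min}\cA$ is the one inherited from $M_n(\cA)$. For linear maps $\varphi:\cS_G\to B(\cH)$ and $\psi:\cA\to B(\cH)$, put $(\varphi\cdot\psi)(x\otimes y)=\varphi(x)\psi(y)$. By \cite[Theorem 6.7]{KPTT}, the maximal and commuting tensor products of $\cS_G$ and $\cA$ agree. That is, $y\in M_m(\cS_G\otimes_{\max}\cA)$ is positive if and only if $(\varphi\cdot\psi)^{(m)}(y)\geq0$ for all completely positive $\varphi$ and $\psi$ with commuting ranges. Positivity for $\otimes_{\max}$ always implies positivity for $\otimes_{\min}$. For Arveson's extension theorem and Choi's theorem we refer to \cite{Paulsen}.

\section{C*-nuclearity and relative completions}\label{sec:completion}

We first restate C*-nuclearity as an inequality for operator matrices, and then deduce the relative completion property from it.

\begin{lemma}\label{lem:criterion}
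The system $\cS_G$ is C*-nuclear if and only if $G$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] Let $\cN\subseteq B(\cH)$ be a von Neumann algebra. If $x\in M_n(\cN)^+$ vanishes off $E$, and $c\in M_n(B(\cH))^+$ has $c_{ij}\in\cN'$ for all $(i,j)\in E$, then $\sum_{(i,j)\in E}c_{ij}x_{ij}\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\cS_G$ is C*-nuclear, and take $\cN,x,c$ as in $(*)$. By Choi's theorem, $E_{ij}\mapsto c_{ij}$ is completely positive on $M_n$. Its restriction $\varphi$ to $\cS_G$ has range in $\cN'$. As $x$ is positive in $\cS_G\otimes_{\min}\cN=\cS_G\otimes_{\max}\cN$, we get $(\varphi\cdot\mathrm{id})(x)\geq0$, which is the required inequality.

Conversely, assume $(*)$. A positive element $y$ of $M_m(\cS_G\otimes_{\min}\cA)$ is a matrix $[y_{ij}]\in M_n(M_m(\cA))^+$ that vanishes off $E$. Let $\varphi$ and $\psi$ be completely positive maps into $B(\cH)$ with commuting ranges, and extend $\varphi$ to a completely positive $\Phi:M_n\to B(\cH)$. Condition $(*)$, applied on $\cH^m$ with
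\[
\cN=M_m(\varphi(\cS_G)'),\qquad x_{ij}=\psi^{(m)}(y_{ij}),\qquad c_{ij}=I_m\otimes\Phi(E_{ij}),
\]
says that $(\varphi\cdot\psi)^{(m)}(y)\geq0$.
\end{proof}

The next proposition is one half of \cite[Theorem 3.10]{AKRS}. We include a proof by a standard separation argument.

\begin{proposition}\label{prop:completion}
If $\cS_G$ is C*-nuclear, then $G$ has the relative completion property.
\end{proposition}

\begin{proof}
Let $a$ be a partial matrix over a unital C*-subalgebra $\cA\subseteq B(\cH)$, and let $\widetilde a\geq\epsilon I$ be a completion over $B(\cH)$, where $\epsilon>0$. Regard $a$ as a self-adjoint element of $M_n(\cA)$ by filling in zeros, and let $\cJ\subseteq M_n(\cA)$ consist of the matrices that vanish on $E$. Suppose that $a+\cJ_{sa}$ misses the cone of positive definite elements, which is open in $M_n(\cA)_{sa}$. The Hahn--Banach theorem then gives a state $F$ on $M_n(\cA)$ with $F(\cJ)=0$ and $F(a)\leq0$.

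Let $\sigma$ be the GNS representation of $F$, with cyclic vector $\xi$. Let $\cL$ be the closure of $\sigma(I_n\otimes\cA)\xi$, and let $\pi(y)=\sigma(I_n\otimes y)|_{\cL}$. Define $x_{ij}$ to be the compression of $\sigma(E_{ij}\otimes1)$ to $\cL$. Then $x=[x_{ij}]$ is positive, and its entries lie in $\cN=\pi(\cA)'$ because $\cL$ reduces $\sigma(I_n\otimes\cA)$. It vanishes off $E$, since
\[
\langle x_{ij}\pi(y)\xi,\pi(z)\xi\rangle=F(E_{ij}\otimes z^*y)\qquad(y,z\in\cA).
\]
Extend $\pi$ to a completely positive map $\Pi:B(\cH)\to B(\cL)$. The matrix $c=\Pi^{(n)}(\widetilde a-\epsilon I)$ is positive, and its entries on $E$ lie in $\pi(\cA)\subseteq\cN'$. Now $(*)$ gives the contradiction
\[
0\leq\sum_{(i,j)\in E}\langle c_{ij}x_{ij}\xi,\xi\rangle=F(a-\epsilon I)\leq-\epsilon.\qedhere
\]
\end{proof}

\section{C*-nuclearity in the 2-chordal case}\label{sec:positive}

Here we verify $(*)$ for 2-chordal graphs. The averaging in the last paragraph of the proof is the device of \cite[Theorem 4.1]{DR}.

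\begin{theorem}\label{thm:positive}
If $G$ is 2-chordal, then $\cS_G$ is C*-nuclear.
\end{theorem}

\begin{proof}
We prove $(*)$ by induction on $n$. Given $\cN,x,c$, let $b_j:\cH\to\cH^n$ be the $j$th column of $x^{1/2}$, so that $x_{ij}=b_i^*b_j$. For $U\subseteq V$, let $r_U\in M_n(\cN)$ be the range projection of $\sum_{i\in U}b_ib_i^*$. Since $x$ vanishes off $E$,
\begin{equation}\label{eq:range}
r_Ub_j=b_j\ \text{ if } j\in U,\qquad r_Ub_j=0\ \text{ if $\{j\}$ and $U$ are apart}.
\end{equation}

Suppose first that $V=U\sqcup K\sqcup W$ exhibits a clique cutset $K$. Then $x$ is the sum of the matrices $x'=[b_i^*r_Ub_j]$ and $x''=[b_i^*(1-r_U)b_j]$ in $M_n(\cN)^+$. By \eqref{eq:range}, each row or column of $x'$ or $x''$ indexed outside $K$ is either zero or equal to that of $x$. Every nonadjacent pair has a vertex outside $K$, so $x'$ and $x''$ vanish off $E$. Moreover, $x'$ is supported on $U\cup K$ and $x''$ on $K\cup W$. These sets induce smaller 2-chordal graphs. Applying $(*)$ to them, with the corresponding principal submatrices of $c$, and adding, we obtain the inequality for $x$.

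If there is no clique cutset, take $A_1,A_2,B_1,B_2$ from Theorem \ref{thm:structure}. The self-adjoint unitaries $u=1-2r_{A_1}$ and $v=1-2r_{B_1}$ of $M_n(\cN)$ generate a quotient of the infinite dihedral group, hence an amenable group. Let $h_{ij}\in B(\cH^n)$ be the weak operator average of $g(I_n\otimes c_{ij})g^*$ over $g$ in this group, with respect to a fixed invariant mean. Then $[h_{ij}]\geq0$, and every $h_{ij}$ commutes with $u$ and $v$. For $(i,j)\in E$, the operator $I_n\otimes c_{ij}$ commutes with $M_n(\cN)$, so $h_{ij}=I_n\otimes c_{ij}$ and $b_i^*h_{ij}b_j=c_{ij}x_{ij}$. For $(i,j)\notin E$, \eqref{eq:range} shows that some $g\in\{u,v\}$ fixes one of $b_i,b_j$ and negates the other. In that case
\[
b_i^*h_{ij}b_j=(gb_i)^*h_{ij}(gb_j)=-b_i^*h_{ij}b_j,
\]
so this term is zero. Hence $\sum_{(i,j)\in E}c_{ij}x_{ij}=\sum_{i,j\in V}b_i^*h_{ij}b_j\geq0$.
\end{proof}

\section{Failure of C*-nuclearity in the remaining cases}\label{sec:negative}

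This section proves Theorem \ref{thm:witness}. The forbidden subgraphs enter only through the following lemma.

\begin{lemma}\label{lem:sets}
If $G$ is not 2-chordal, then it has connected sets $U_1,\dots,U_m$, not necessarily disjoint, of one of the following two types. Here $kl$ stands for the unordered pair $U_k,U_l$.
\begin{itemize}
\item[(I)] $m=5$, and the pairs that are apart are exactly $12$, $34$, $35$ and $45$.
\item[(II)] $m=6$, and the pairs that are apart are exactly $12$, $34$, $56$, and possibly $35$.
\end{itemize}
\end{lemma}

\begin{proof}
Being connected and being apart can both be checked inside an induced subgraph, so we may assume that $G$ is itself forbidden. The singletons of $K_{2,3}$ are of type (I). The singletons of $K_{2,2,2}$ are of type (II) without the pair $35$. Those of $2K_1+P_4$ are of type (II) with the pair $35$, the path being $U_3,U_6,U_4,U_5$. In the other cases, number the vertices of the underlying path or cycle consecutively from $0$, and take
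\[
\begin{array}{c|cc|cc|cc}
 &U_1&U_2&U_3&U_4&U_5&U_6\\ \hline
\rule{0pt}{2.6ex}\overline{P_6},\ \overline{C_6}&\{1\}&\{0,2\}&\{3\}&\{2,4\}&\{4\}&\{3,5\}\\
C_\ell&\{0\}&\{2,\dots,\ell-2\}&\{1\}&\{3,\dots,\ell-1\}&\{\ell-1\}&\{1,\dots,\ell-3\}
\end{array}
\]
In each row, $U_2,U_4,U_6$ are connected and consist of the non-neighbors of $U_1,U_3,U_5$, respectively. We have $U_3\subseteq U_6$ and $U_5\subseteq U_4$. Each of $U_1,U_2$ touches both $U_3$ and $U_5$, and hence also $U_6$ and $U_4$. Finally, $U_4$ touches $U_6$, through the edge $(2,5)$ in the first row and the edge $(3,2)$ in the second. So both rows are of type (II).
\end{proof}

From now on let $\Gamma=\langle s,t\mid s^2=t^3=1\rangle$ act on $\cH=\ell^2(\Gamma)$ by left translation. Let $\cM=L(\Gamma)$, with its canonical tracial state $\tau$. Let $q_1,q_2\in\cM$ be the minimal spectral projections of $s$, and let $e_1,e_2,e_3\in\cM$ be those of $t$.

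Let $\Omega\subseteq\Gamma$ be the set of reduced words that begin with $s$, and let $f\in B(\cH)$ be the projection onto $\ell^2(\Omega)$. The sets $\Omega$ and $s\Omega$ partition $\Gamma$, while $\Omega$, $t\Omega$ and $t^2\Omega$ are pairwise disjoint. Therefore
\[
\sum_k q_kfq_k=\tfrac12(f+sfs^{-1})=\tfrac12I,\qquad
\sum_k e_kfe_k=\tfrac13(f+tft^{-1}+t^2ft^{-2})\leq\tfrac13I.
\]
Since $\sum_{k,l}e_kfe_l=f=\sum_{k,l}q_kfq_l$, it follows that
\begin{equation}\label{eq:paradox}
\sum_{k\neq l}e_kfe_l-\sum_{k\neq l}q_kfq_l\geq\tfrac16I.
\end{equation}
No element of $\cM$ could take the place of $f$ here, because the left side would then have trace zero. The next lemma turns \eqref{eq:paradox} into a positive matrix by adding a large multiple of a projection, as in Finsler's lemma on quadratic forms.

\begin{lemma}\label{lem:matrix}
Let $U_1,\dots,U_m$ be of type \textup{(I)} or \textup{(II)}. There are projections $p_1,\dots,p_m\in\cM$ and self-adjoint matrices $T\in M_m(\cM)$ and $Z\in M_m(B(\cH))$ such that
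\begin{itemize}
\item[(a)] $p_kp_l=0$ whenever $U_k$ and $U_l$ are apart;
\item[(b)] $Z_{kl}=0$ whenever $U_k$ and $U_l$ touch;
\item[(c)] $T+Z\geq0$;
\item[(d)] $\sum_{k,l}\tau(p_kT_{kl}p_l)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
According to the type, define the row $p=(p_1,\dots,p_m):\cH^m\to\cH$ and the matrix $Z$ by
\[
\begin{array}{llll}
\text{(I)}&p=(q_1,\,q_2,\,e_1,\,e_2,\,e_3),&Z_{12}=-f,&Z_{34}=Z_{35}=Z_{45}=f;\\[3pt]
\text{(II)}&p=(q_1,\,q_2,\,e_1,\,e_2+e_3,\,e_2,\,e_1+e_3),&Z_{12}=-f,&Z_{34}=f,\quad Z_{56}=fe_3.
\end{array}
\]
Put $Z_{lk}=Z_{kl}^*$ for these entries, and let all other entries of $Z$ be zero. Then (a) and (b) hold. Each row and column of $Z$ has at most two nonzero entries, all contractions, so $\|Z\|\leq2$. In both cases $pZp^*$ is the left side of \eqref{eq:paradox}.

We have $pp^*=dI$, with $d=2$ in type (I) and $d=3$ in type (II). Thus $R=p^*p/d$ is a projection in $M_m(\cM)$ with $pR=p$, and
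\[
RZR=d^{-2}p^*(pZp^*)p\geq\tfrac1{6d}R\geq\tfrac1{18}R.
\]
Set
\[
T=150(I-R)-\tfrac1{36}I.
\]
Then $pTp^*=-\frac d{36}I$, which gives (d). For $\zeta\in\cH^m$, write $\alpha=\|R\zeta\|$ and $\beta=\|(I-R)\zeta\|$. Then
\[
\langle(T+Z)\zeta,\zeta\rangle
\geq150\beta^2-\tfrac1{36}(\alpha^2+\beta^2)+\tfrac1{18}\alpha^2-4\alpha\beta-2\beta^2
\geq\bigl(\tfrac16\alpha-12\beta\bigr)^2,
\]
which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witness}]
Take $U_k$ from Lemma \ref{lem:sets} and $p_k,T,Z$ from Lemma \ref{lem:matrix}, and let $\cA=M_m(\cM)$. For $i\in V$, let $D_i\in M_m(\mathbb{C})$ be the diagonal projection whose $k$th diagonal entry is $1$ exactly when $i\in U_k$. Define a partial matrix $a$ over $\cA$ by
\[
a_{ij}=D_iTD_j\qquad((i,j)\in E).
\]
By (b), $D_iZD_j=0$ for $(i,j)\in E$. Hence $[D_i(T+Z)D_j]_{i,j\in V}$ is a completion of $a$ over $B(\cH^m)$, and it is positive by (c). So $a+\epsilon I$ has a positive definite completion over $B(\cH^m)$ for every $\epsilon>0$. We claim that for some $\epsilon>0$ it has none over $\cA$.

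Suppose otherwise. The completions for $0<\epsilon\leq1$ are uniformly bounded, since they are positive and have bounded diagonals. An ultraweak cluster point as $\epsilon\to0$ is a positive completion $[Y_{ij}]\in M_n(\cA)$ of $a$. The scalar matrix with entries $\tau(p_k(Y_{ij})_{kl}\,p_l)$, indexed by the pairs $(i,k)$ and $(j,l)$, is then positive. So there are vectors $\eta_{ik}$ in a Hilbert space with
\[
\langle\eta_{jl},\eta_{ik}\rangle=\tau\bigl(p_k(Y_{ij})_{kl}\,p_l\bigr).
\]
For $i\in U_k$ and $j\in U_l$, the identity
\begin{equation}\label{eq:gram}
\langle\eta_{jl},\eta_{ik}\rangle=\tau(p_kT_{kl}p_l)
\end{equation}
holds in two situations. It holds if $(i,j)\in E$, because then $(Y_{ij})_{kl}=T_{kl}$. It also holds if $U_k$ and $U_l$ are apart, because then both sides vanish by (a) and the trace property.

If $i,j\in U_k$ are adjacent, the first situation shows that all four inner products in the expansion of $\|\eta_{ik}-\eta_{jk}\|^2$ are equal, so $\eta_{ik}=\eta_{jk}$. As $U_k$ is connected, the vectors $\eta_{ik}$ with $i\in U_k$ have a common value $\eta_k$. Any two of our sets either touch or are apart, so \eqref{eq:gram} gives $\langle\eta_l,\eta_k\rangle=\tau(p_kT_{kl}p_l)$ for all $k$ and $l$. By (d),
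\[
\|\eta_1+\dots+\eta_m\|^2=\sum_{k,l}\tau(p_kT_{kl}p_l)<0,
\]
which is impossible.
\end{proof}

The classification follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:positive} gives (1)$\Rightarrow$(2), Proposition \ref{prop:completion} gives (2)$\Rightarrow$(3), and Theorem \ref{thm:witness} gives the contrapositive of (3)$\Rightarrow$(1).
\end{proof}

\appendix

\section{On the structure of 2-chordal graphs}\label{app}

In \cite{DR}, the structure of 2-chordal graphs is quoted from \cite{McCullough,Laurent}. Decomposition theorems for larger classes of graphs are proved in \cite{Laurent,tHK}. The part we need has a short proof by the familiar method of enlarging an induced subgraph as far as possible.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $G$ has no induced $C_4$, then it is chordal. By Dirac's theorem \cite{Dirac}, a chordal graph with no clique cutset is complete, and we take all four sets empty.

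Otherwise there are disjoint nonempty sets $A_1,A_2,B_1,B_2$ such that the nonadjacent pairs within their union $S$ are exactly those in the statement. Choose them with $S$ as large as possible. Let $K$ be the set of vertices outside $S$ that are adjacent to all of $S$. Then $K$ is a clique, as $G$ has no induced $K_{2,2,2}$. It therefore suffices to show that $V=S\cup K$.

\smallskip
\noindent\textit{Step 1: a vertex $x\notin S$ with two nonadjacent neighbors in $S$ lies in $K$.}
By symmetry, let these neighbors be $a_1\in A_1$ and $a_2\in A_2$. Suppose that $x$ has a non-neighbor in $B_1\cup B_2$, say $b_2\in B_2$, and let $b_1\in B_1$ be arbitrary.
\begin{itemize}
\item The vertex $x$ is adjacent to $b_1$. Otherwise $a_1,a_2,x,b_1,b_2$ induce $K_{2,3}$.
\item It is adjacent to no $b\in B_2$. Otherwise $b_1,x,b,b_2$ is an induced path, which together with $a_1,a_2$ induces $2K_1+P_4$.
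\item It is adjacent to every $a\in A_1$. Otherwise the nonadjacent pairs among $a_1,a_2,a,x,b_2,b_1$ are exactly the consecutive ones, giving $\overline{P_6}$. In the same way, it is adjacent to all of $A_2$.
\end{itemize}
Thus $x$ can be added to $B_1$, contrary to maximality. So $x$ is adjacent to all of $B_1\cup B_2$. In particular it has neighbors in both $B_1$ and $B_2$, and the same argument with $A$ and $B$ exchanged shows that it is adjacent to all of $A_1\cup A_2$. Hence $x\in K$.

\smallskip
\noindent\textit{Step 2: $V=S\cup K$.}
Suppose not, and let $D$ be a component of the graph induced on $V\setminus(S\cup K)$. The neighbors of $D$ outside $D$ lie in $S\cup K$. If they formed a clique, they would omit a vertex of $S$ and so form a clique cutset. Thus two of them are nonadjacent, and these two lie in $S$.

Consequently some path joins two nonadjacent vertices of $S$ and has its interior outside $S\cup K$. Take a shortest such path, over all choices of its ends. By symmetry we may write it as $a_1,x_1,\dots,x_k,a_2$ with $a_1\in A_1$ and $a_2\in A_2$. It is induced, and $k\geq2$ by Step 1.

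Fix $b_1\in B_1$ and $b_2\in B_2$. Each has a neighbor among $x_1,\dots,x_k$, since it would otherwise close the path to an induced cycle of length $k+3\geq5$. Whenever $b_1$ is adjacent to $x_i$ and $b_2$ to $x_j$, minimality gives $|i-j|+1\geq k$, so $\{i,j\}=\{1,k\}$. After exchanging $b_1$ and $b_2$ if necessary, the only neighbor of $b_1$ among the $x_i$ is therefore $x_1$, and the only one of $b_2$ is $x_k$.

Now $b_1,x_1,\dots,x_k,a_2$ is an induced cycle of length $k+2$, which forces $k=2$. But then the nonadjacent pairs among $a_1,a_2,x_1,b_2,b_1,x_2$ are exactly the cyclically consecutive ones. These vertices induce $\overline{C_6}$, a contradiction.
\end{proof}

\end{document}
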